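# A short proof of the tight random-order bound for online spanning trees with predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Boyar, Favrholdt and Larsen proved that the algorithm Greedy Follow-the-Predictions for online minimum spanning trees has random order ratio at most $1+(1+\ln 2)\varepsilon$, where $\varepsilon$ is the normalized prediction error. We give a short potential-function proof of the stronger bound $1+\varepsilon$. This matches their lower bound and answers their question about the exact ratio.

## 1. The problem and the result

Let $G=(V,E)$ be a connected graph on $n\ge2$ vertices. For $x\colon E\to\mathbb R$ and $F\subseteq E$, write $x(F)=\sum_{e\in F}x(e)$. An *$x$-MST* is a spanning tree of minimum $x$-weight, and $\operatorname{mst}(x)$ is that weight. For a spanning tree $S$, let $S[e]$ be the path in $S$ joining the ends of $e$. Thus $S[e]=\{e\}$ if $e\in S$.

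An online algorithm is given $G$ and predicted weights $\hat w>0$. The true weights $w>0$ are fixed in advance and revealed one edge at a time, in uniformly random order. Each edge must be irrevocably accepted or rejected when it arrives, and the accepted edges must form a spanning tree.

Let $\mathrm{OPT}=\operatorname{mst}(w)$. The *error* $\eta$ is the sum of the $n-1$ largest values of $|w(e)-\hat w(e)|$, and $\varepsilon=\eta/\mathrm{OPT}$. The *random order ratio* of an algorithm at $\varepsilon$ is the infimum of all $\rho$ such that its expected cost is at most $\rho\cdot\mathrm{OPT}+O(1)$ on the instances with this $\varepsilon$.

*Follow-the-Predictions* (FtP) outputs a $\hat w$-MST. *Greedy Follow-the-Predictions* (GFtP) starts with a $\hat w$-MST $T$ and handles an arriving edge $e$ as follows.

- If $e\in T$, accept $e$.
- Otherwise let $f$ be an unseen edge of $T[e]$ with the largest prediction. If $f$ exists and $w(e)\le\hat w(f)$, accept $e$ and replace $T$ by $T-f+e$. If not, reject $e$.

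Ties are broken by any fixed rule.

**Previous results.** The model and both algorithms are due to Berg, Boyar, Favrholdt and Larsen [2]. They show that both algorithms have ratio $1+2\varepsilon$ in adversarial order, and that FtP does no better in random order. Their main theorem [2, Theorem 9] separates the two: the random order ratio of GFtP is at most $1+(1+\ln2)\varepsilon$. They also prove a lower bound of $1+\varepsilon$ and leave the exact ratio open. I know of no later improvement and no other proof of their upper bound.

**Theorem.** *On every instance, the tree $T_{\rm out}$ output by GFtP satisfies*
$$\mathbb E\,w(T_{\rm out})\le \mathrm{OPT}+\eta=(1+\varepsilon)\,\mathrm{OPT}.$$

**What is new.** The theorem implies the main theorem of [2] and improves its constant $1+\ln 2$ to the optimal value $1$. The proof is also simpler.

The proof in [2] builds a bijection between the output and an optimal tree while the algorithm runs. It charges costs to individual prediction errors in six cases, and then checks that no error is charged twice. It rests on a symmetric exchange lemma, two inductions that follow cycles through swaps, and a harmonic-sum estimate.

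We use no bijection, charging scheme or harmonic sum. One deterministic inequality (Claim 2) shows that a potential does not increase in expectation. Nothing from [2] is assumed. The only outside facts are Kruskal's algorithm and the textbook *cycle criterion*: a spanning tree $S$ is an $x$-MST if $x(e)\ge x(f)$ for all $e\in E$ and $f\in S[e]$ [1, Chapter 13].

**Credit for the ingredients.** The lemma in Section 2 is classical, and part (a) goes back to Hu [3]. Claim 1 plays the role of Lemmas 3 and 5 of [2]. The idea of weighing arrivals from the current tree against arrivals from an optimal tree is also from [2]. Pricing an element by the drop in the optimal completion is familiar from matroid prophet inequalities [4]. Handling a sum of largest terms by a threshold is standard [5].

## 2. Three standard facts about spanning trees

For weights $x\ge0$, define the *bottleneck weight*
$$x^*(e)=\min_P\ \max_{g\in P}x(g),$$
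where $P$ ranges over all paths joining the ends of $e$, including $e$ itself. Clearly $x\le y$ implies $x^*\le y^*$.

**Lemma.** *Let $S$ be an $x$-MST, let $e\in E$, and let $f$ be an $x$-heaviest edge of $S[e]$.*

*(a) $x^*(e)=x(f)$. In particular, $x^*=x$ on $S$.*

*(b) $S$ is also an $x^*$-MST.*

*(c) If $x(e)$ is reset to $0$, then $S-f+e$ is an MST for the new weights. Hence $\operatorname{mst}(x)$ drops by exactly $x^*(e)$.*

*Proof.* (a) Every path joining the ends of $e$ contains an edge $g$ that reconnects $S-f$, and $x(g)\ge x(f)$ because $S$ is minimum. The path $S[e]$ attains this bound.

(b) By (a), $x^*(e)\ge x(g)=x^*(g)$ for all $g\in S[e]$. Since $e$ is arbitrary, the cycle criterion applies.

(c) The new weight of $S-f+e$ is $x(S)-x(f)$. A spanning tree avoiding $e$ still weighs at least $x(S)$. If a spanning tree $S'$ contains $e$, some $g\in S[e]$ reconnects $S'-e$. So the new weight of $S'$ is $x(S'-e)\ge x(S)-x(g)\ge x(S)-x(f)$. ∎

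## 3. Proof of the theorem

Let $\lambda\ge0$ be the $(n-1)$-th largest value of $|w(e)-\hat w(e)|$. Define, edge by edge,
$$c=\min(w,\ \hat w+\lambda),\qquad h=\max(w+\lambda,\ \hat w).$$
We will prove that
$$\mathbb E\,c(T_{\rm out})\le\operatorname{mst}(h).\tag{1}$$
(If no error exceeds $\lambda$, then $c=w$ and $h=w+\lambda$, and (1) is exactly the theorem.)

To see that (1) suffices, write $t^+=\max(t,0)$ and put $a=(w-\hat w-\lambda)^+$ and $b=(\hat w-w-\lambda)^+$. Then $w=c+a$ and $h=w+\lambda+b$. By the choice of $\lambda$,
$$a(E)+b(E)=\sum_{e\in E}\bigl(|w(e)-\hat w(e)|-\lambda\bigr)^+=\eta-(n-1)\lambda .$$
Applying (1) and then evaluating $h$ on a $w$-MST gives
$$\mathbb E\,w(T_{\rm out})\le \operatorname{mst}(h)+a(E)\le \mathrm{OPT}+(n-1)\lambda+b(E)+a(E)=\mathrm{OPT}+\eta .$$

### The state of the algorithm

At any moment, let $A$ be the set of accepted edges. Let $p$ and $q$ be obtained from $\hat w$ and $h$, respectively, by **resetting the weights on $A$ to zero**. Since $p\le q$, we have $p^*\le q^*$.

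Call an edge *live* if it is unseen and would be accepted if it arrived next. Let $L$ be the set of live edges. Only unseen edges leave $T$, and only accepted edges enter it. So $A$ is the set of seen edges of $T$, and $T\setminus A\subseteq L$.

**Claim 1.** *At all times $T$ is a $p$-MST, and an edge $e\notin T$, seen or not, is live if and only if $w(e)\le p^*(e)$.*

*Proof.* Initially $T$ is a $p$-MST. Suppose it is one now, and let $e\notin T$ be unseen. On $T[e]$, seen edges have $p=0$ and unseen edges have $p=\hat w>0$. Since $w(e)>0$, Lemma (a) shows that $e$ is live exactly when $w(e)\le p^*(e)$. In that case it would replace a $p$-heaviest edge of $T[e]$. By Lemma (c), $T$ therefore remains a $p$-MST after any acceptance (take $f=e$ when the accepted edge $e$ is already in $T$). A rejection changes neither $T$ nor $p$.

A seen edge $e\notin T$ was rejected, so $w(e)>p^*(e)$ held when it arrived. This remains true because $p^*$ never increases. ∎

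### The key inequality

**Claim 2.** *At all times, $c(L)\le q^*(L)$.*

*Proof.* Since $A$ is a forest on which $q$ vanishes, Kruskal's algorithm gives a $q$-MST $B\supseteq A$. Then $T\setminus B\subseteq L$, so $L$ is the disjoint union of
$$R=L\setminus(T\cup B),\qquad L\cap B,\qquad T\setminus B.$$

On $R$, Claim 1 gives $c\le w\le p^*\le q^*$. Hence
$$c(R)\le q^*(R).\tag{2}$$

On $B\setminus A$ we have $w+\lambda\le q=q^*$. Since $c\le w$,
$$c(L\cap B)\le q^*(L\cap B)-\lambda\,|L\cap B|.\tag{3}$$

For the third part, first consider an edge $e\in B\setminus T$. If it is not live, Claim 1 gives $p^*(e)+\lambda<w(e)+\lambda\le q^*(e)$. If it is live, we still have $p^*(e)+\lambda\le q^*(e)+\lambda$. Using $|T\setminus B|=|B\setminus T|$ and Lemma (b), we get
$$
\begin{aligned}
c(T\setminus B)&\le p^*(T\setminus B)+\lambda\,|T\setminus B| &&\text{as } c\le\hat w+\lambda=p^*+\lambda\text{ on }T\setminus A,\\
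&\le p^*(B\setminus T)+\lambda\,|B\setminus T| &&\text{as }T\text{ is a }p^*\text{-MST},\\
&\le q^*(B\setminus T)+\lambda\,|L\cap B| &&\text{by the two bounds just noted},\\
&\le q^*(T\setminus B)+\lambda\,|L\cap B| &&\text{as }B\text{ is a }q^*\text{-MST}.
\end{aligned}
$$
Adding (2) and (3) to this inequality proves the claim. ∎

### The potential

Let
$$\Phi=c(A)+\operatorname{mst}(q).$$
Initially $\Phi=\operatorname{mst}(h)$. At the end $A=T_{\rm out}$ is a spanning tree of $q$-weight zero, so $\Phi=c(T_{\rm out})$.

By Lemma (c), the arrival of a live edge $e$ changes $\Phi$ by $c(e)-q^*(e)$. Any other arrival leaves $\Phi$ unchanged. Given the past, the next edge is uniform in the set $U\supseteq L$ of unseen edges. By Claim 2, the expected change of $\Phi$ is therefore
$$\frac{c(L)-q^*(L)}{|U|}\le0 .$$
Summing over all $|E|$ arrivals proves (1), and with it the theorem. ∎

## 4. Tightness and the separation

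For completeness we recall the example and the FtP bound from [2].

**Corollary.** *For every $\varepsilon\ge0$, the random order ratio of GFtP is exactly $1+\varepsilon$, and that of FtP is exactly $1+2\varepsilon$.*

*Proof.* The upper bound for GFtP is the theorem. For FtP, note that $w(S)$ and $\hat w(S)$ differ by at most $\eta$ for every spanning tree $S$. So FtP pays at most $\operatorname{mst}(\hat w)+\eta\le\mathrm{OPT}+2\eta$.

For the lower bounds, fix $\ell\ge1$ and put $k=\varepsilon(\ell+\frac12)/(\ell+1)$. Take an edge $uv$ with $w=\hat w=\frac12$. Add vertices $z_1,\dots,z_\ell$, each joined to $u$ and to $v$ by edges with prediction $1+k$. The initial tree consists of $uv$ and one edge at each $z_i$. Give that edge true weight $1+2k$, and give the other edge at $z_i$ true weight $1$. Then
$$\mathrm{OPT}=\ell+\tfrac12,\qquad \eta=(\ell+1)k=\varepsilon\,\mathrm{OPT}.$$

FtP pays $\mathrm{OPT}+2k\ell$. GFtP never swaps out $uv$, and at each $z_i$ it accepts whichever edge arrives first. So it pays $\mathrm{OPT}+k\ell$ in expectation. As $\ell\to\infty$, we have $\mathrm{OPT}\to\infty$ and $k\ell/\mathrm{OPT}\to\varepsilon$. ∎
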